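\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title[Nef anticanonical divisors and their images]
{The Demailly-Peternell-Schneider question without weak positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chen and Zhang, which answers a question
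of Demailly, Peternell and Schneider: if a projective log canonical pair
$(X,D)$ with $-(K_X+D)$ nef maps onto a normal $\bQ$-Gorenstein projective
variety $Y$, then $-K_Y$ is pseudo-effective. The only deep results used are
resolution of singularities and Kawamata-Viehweg vanishing.
\end{abstract}
\maketitle

\section{\bf Introduction}

Fano manifolds and manifolds with trivial canonical class both have nef
anticanonical divisors. Such varieties are usually studied through their
fibrations, so one wants to know how much of the positivity of $-K_X$ survives
on an image $Y$ of $X$. Nefness itself can be lost, even under a flat morphism
(see the examples in \cite[Section 1]{CZ}). Demailly, Peternell and Schneider
\cite{DPS}, and later Peternell \cite{P}, asked for less:
\medskip

\noindent{\bf Question A}. {\em Suppose that a projective manifold $Y$ is the
image of a projective manifold with nef anticanonical divisor. Must $-K_Y$ be
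pseudo-effective?}
\medskip

All varieties are complex unless another ground field is named. Chen and Zhang
\cite{CZ} settled the question by the following theorem, and the purpose of this
note is to prove it more simply.
\medskip

\noindent{\bf Main Theorem} (Chen-Zhang). {\em Let $f:X\to Y$ be a surjective
morphism of normal projective varieties, with $K_Y$ $\bQ$-Cartier. Suppose that
$X$ carries an effective $\bQ$-divisor $D$ for which $(X,D)$ is log canonical
and $-(K_X+D)$ is nef. Then $-K_Y$ is pseudo-effective.}
\medskip

The proof in \cite{CZ} rests on Viehweg's weak positivity theorem \cite{V}, in
the logarithmic form due to Campana \cite{C} and Lu \cite{L}. Ejiri and Gongyo
\cite{EG} also argue through weak positivity. Deng \cite{De} generalized the
theorem by $L^2$ extension methods, and Han and Liu \cite{HL} derived it from a
canonical bundle formula for generalized pairs. The K\"ahler versions
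\cite{FGSW,FW} use the positivity of relative Bergman metrics, and Ejiri's
analogue in positive characteristic \cite{E} uses the trace of Frobenius.

Our proof needs no positivity theorem for direct images or for relative
canonical divisors. Let $n=\dim Y$ and let $H$ be very ample on $Y$. Suppose that
$h:Z\to Y$ is surjective, $(Z,\Delta)$ is log canonical and $h^*M-(K_Z+\Delta)$ is
nef, where $M$ is Cartier. Put $P=M+(n+1)H$. For a suitable ample divisor $A$ on
$Z$, Kawamata-Viehweg vanishing turns one section of $A+kh^*P$ into one section
of $A+(k+1)h^*P$. Hence $P$ is pseudo-effective. On the $(m+1)$-st fibre power of
$X$ over $Y$ we can take $M=-mK_Y$, and the theorem follows as $m\to\infty$.

\begin{rem}
The closest earlier arguments are the proofs of weak positivity from
Koll\'ar-type vanishing theorems, due to Koll\'ar \cite{Ko1}, Popa-Schnell
\cite{PS} and Fujino \cite{F}. They show that direct images are generically
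generated by global sections. Here we follow a single section, and we deal with
log canonical singularities by making it vanish on the horizontal log canonical
centres. This removes the need for Koll\'ar's vanishing theorem and its log
canonical extension, for Castelnuovo-Mumford regularity, and for symmetric powers
of direct images.

The individual devices are borrowed. Fibre powers, and the use of a section as a
boundary with coefficient slightly less than one, are Viehweg's \cite{V}.
Finding a section by counting the zeros of a Hilbert polynomial is standard in
effective non-vanishing; see \cite{Ko2} and, for direct images, \cite{Sc}.
Induction with a fixed ample summand comes from invariance of plurigenera
\cite{Si,Pau}, and Patakfalvi \cite{Pat} used it to prove semipositivity. The last
paragraph of the proof of Lemma \ref{key} is a variant of the trace argument in
\cite{CZ}.
\end{rem}

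The following example, which \cite{CZ} takes from earlier work of Zhang, shows
that some condition on the singularities is needed.

\begin{exmp}
Let $B$ be a smooth projective curve of genus at least two and $G$ a divisor of
large degree on $B$. Let $B_0$ be the negative section of the ruled surface
$\pi:S={\mathbb P}(\cO_B\oplus\cO_B(-G))\to B$. For $F\in|G-K_B|$, the divisor
$D=2B_0+\pi^*F$ satisfies $K_S+D\sim0$, although $\deg(-K_B)<0$. The horizontal
coefficient $2$ is what breaks Step 2 in the proof of Lemma \ref{key}.
\end{exmp}

\section{\bf Proof of the Main Theorem}

We use the terminology of \cite{KM} for pairs. A $\bQ$-Cartier divisor is
\emph{pseudo-effective} if its numerical class is a limit of classes of effective
$\bQ$-Cartier $\bQ$-divisors. We need the Kawamata-Viehweg vanishing theorem in
the following form.

\begin{thm}[{\cite[Theorem 2.64]{KM}}]\label{KV}
Let $V$ be a smooth projective variety and $N$ a nef and big $\bQ$-divisor on $V$
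whose fractional part has simple normal crossing support. Then
$H^i(V,\cO_V(K_V+\lceil N\rceil))=0$ for all $i>0$.
\end{thm}

Let $f:X\to Y$ and $D$ be as in the Main Theorem. Put $n=\dim Y$ and fix an
effective very ample divisor $H$ on $Y$. Let $U\subset Y$ be the largest smooth
open subset over which $f$ is flat. Since $Y$ is normal, $f$ is proper and
torsion-free modules over a discrete valuation ring are flat, we have
$\codim(Y-U)\geq2$. Let $\eta$ be the generic point of $Y$. A subvariety of a
variety over $Y$ is \emph{horizontal} if it dominates $Y$.

\begin{defn}
An \emph{admissible pair} $h:(Z,\Delta)\to Y$ consists of a surjective morphism
$h$ from a normal projective variety $Z$ and a $\bQ$-divisor $\Delta$ on $Z$ such
that $K_Z+\Delta$ is $\bQ$-Cartier, $\Delta$ is effective on $h^{-1}(U)$, and
$(Z,\Delta)$ is log canonical over $\eta$.
\end{defn}

\begin{lem}\label{key}
Let $h:(Z,\Delta)\to Y$ be an admissible pair and $M$ a Cartier divisor on $Y$
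such that $h^*M-(K_Z+\Delta)$ is nef. Then $P=M+(n+1)H$ is pseudo-effective.
\end{lem}

\begin{proof}
Let $\Sigma\subsetneq Z$ be the union of the horizontal log canonical centres of
$(Z,\Delta)$. Thus, if $\mu:Z'\to Z$ is any log resolution and
$$K_{Z'}+\Delta'=\mu^*(K_Z+\Delta),$$
then the horizontal components of $\Delta'$ have coefficient at most $1$, and
$\Sigma$ is the union of the images of those with coefficient $1$. Choose an
effective ample Cartier divisor $A$ on $Z$ whose support contains $\Sigma$.
\medskip

\noindent{\bf Claim}. {\em For every $k\geq0$ there is a Cartier divisor
$\Gamma_k\sim A+kh^*P$ which is effective on $h^{-1}(U)$ and whose support
contains $\Sigma$.}
\medskip

Take $\Gamma_0=A$, and suppose that $\Gamma=\Gamma_k$ has been found. Choose a
rational number $0<\varepsilon<1$ so small that $H+\varepsilon kP$ is ample. Then
$$\varepsilon\Gamma+h^*H\sim_{\bQ}\varepsilon A+h^*(H+\varepsilon kP)$$
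is ample. Let $\mu:Z'\to Z$ be a projective log resolution of $Z$ and
$\Supp\Delta\cup\Supp\Gamma$. Define $\Delta'$ as above, and put
$$g=h\circ\mu,\qquad \Gamma'=\mu^*\Gamma,\qquad
R=\lceil\varepsilon\Gamma'-\Delta'\rceil.$$

\noindent\emph{Step 1: vanishing.} For every integer $j\geq1$, the $\bQ$-divisor
$$N_j=\mu^*\big(\varepsilon\Gamma+jh^*H+h^*M-(K_Z+\Delta)\big)$$
is the pull-back of an ample $\bQ$-divisor, so it is nef and big. Its fractional
part is that of $\varepsilon\Gamma'-\Delta'$, and
$K_{Z'}+\lceil N_j\rceil=R+g^*(M+jH)$. Put $\cF=g_*\cO_{Z'}(R+g^*M)$. By Theorem
\ref{KV}, the polynomial $p(j)=\chi\big(Z',\cO_{Z'}(R+g^*(M+jH))\big)$ satisfies
\begin{equation}\label{chi}
p(j)=h^0\big(Y,\cF\otimes\cO_Y(jH)\big)\qquad\text{for all }j\geq1.
\end{equation}
In particular, $p$ is the Hilbert polynomial of $\cF$.
\medskip

\noindent\emph{Step 2: non-vanishing.} Let $E$ be a horizontal prime divisor on
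$Z'$, with coefficient $\gamma$ in $\Gamma'$ and $\delta$ in $\Delta'$. Then
$\gamma\geq0$ and $\delta\leq1$. If $\delta=1$, then
$\mu(E)\subset\Sigma\subset\Supp\Gamma$, and so $\gamma>0$ because $\Gamma$ is
effective and Cartier over $U$. In all cases $\varepsilon\gamma-\delta>-1$. Hence
$R$ is effective over $\eta$, and $\cF\neq0$.

It follows that $p$ is a non-zero polynomial of degree at most $n$, so it does
not vanish at all of $1,\dots,n+1$. As $H$ is effective, \eqref{chi} gives
$p(n+1)>0$. In other words, there is a non-zero rational function $\varphi$ on
$Z'$ with
$$\ddiv_{Z'}(\varphi)+R+g^*P\geq0.$$

\noindent\emph{Step 3: the next divisor.} Put
$\Gamma_{k+1}=\Gamma+h^*P+\ddiv_Z(\varphi)$. Then
\begin{equation}\label{next}
\mu^*\Gamma_{k+1}\ \geq\ \Gamma'-R\ =\
\lfloor\Delta'+(1-\varepsilon)\Gamma'\rfloor.
\end{equation}
Pushing forward, we get
$\Gamma_{k+1}\geq\lfloor\Delta+(1-\varepsilon)\Gamma\rfloor$, which is effective on
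$h^{-1}(U)$. Moreover, a horizontal component of $\Delta'$ with coefficient $1$ has
coefficient at least $1$ on the right of \eqref{next}. Therefore
$\Sigma\subset\Supp\Gamma_{k+1}$, and the Claim is proved.
\medskip

Finally, the sheaf $\cG=h_*\cO_Z(A)$ is torsion-free. Dualizing a surjection
$\cO_Y(-bH)^{\oplus r}\to\cG^*$, we obtain inclusions
$\cG\subset\cG^{**}\subset\cO_Y(bH)^{\oplus r}$, where $b$ does not depend on $k$.
By the Claim, $\cG\otimes\cO_Y(kP)$ has a non-zero section on $U$, and hence so
does $\cO_Y(bH+kP)$. This section extends to $Y$, since $Y$ is normal and
$\codim(Y-U)\geq2$. Thus $P+\frac bkH$ is $\bQ$-linearly equivalent to an
effective $\bQ$-divisor for every $k\geq1$.
\end{proof}

To get rid of the term $(n+1)H$, we use the adjunction formula for fibre powers.

\begin{lem}\label{power}
For every $m\geq1$ there are an admissible pair $h:(Z,\Delta)\to Y$ and surjective
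morphisms $q_0,\dots,q_m:Z\to X$ over $Y$ such that
\begin{equation}\label{adj}
K_Z+\Delta=\sum_{i=0}^m q_i^*(K_X+D)-mh^*K_Y.
\end{equation}
\end{lem}

\begin{proof}
Let $T$ be the fibre product over $U$ of $m+1$ copies of $f^{-1}(U)$. The morphism
$t:T\to U$ and the projections $\pr_i:T\to X$ are flat. The generic fibre $T_\eta$
is normal, being a product of normal varieties over the field ${\mathbb C}(Y)$ of
characteristic zero. By flatness, $T$ is reduced and equidimensional, and each of
its components dominates each factor. Let $Z$ be the normalization of the closure
in $X^{m+1}$ of one component of $T$, and let $q_i:Z\to X$ and $h:Z\to Y$ be the
induced morphisms.

Put $X^0=f^{-1}(U)-\Sing(X)$ and $T^0=T\cap(X^0)^{m+1}$. Since $X$ is normal and
the $\pr_i$ are flat, $T-T^0$ has codimension at least two in $T$. The subscheme
$T^0$ of the smooth variety $(X^0)^{m+1}$ is the inverse image of the diagonal
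$U\subset U^{m+1}$ under a flat morphism. So it is a local complete intersection,
and its normal bundle is the pull-back of $m$ copies of the tangent bundle of $U$.
By adjunction,
$$\omega_{T^0}\cong\cO_{T^0}\Big(\sum_i\pr_i^*K_X-mt^*K_U\Big).$$
Let $Z^0\subset Z$ be the inverse image of $T^0$, with its finite morphism
$\nu:Z^0\to T^0$. Duality for the normalization gives
$\nu^*\omega_{T^0}\cong\cO_{Z^0}(K_{Z^0}+C)$, where the conductor $C$ is an effective
divisor lying over the non-normal locus of $T^0$. We may therefore choose the
canonical divisor $K_Z$ so that
$$K_Z+C=\sum_i q_i^*K_X-mh^*K_Y\quad\text{on }Z^0.$$
Now define $\Delta$ on all of $Z$ by \eqref{adj}. Then $K_Z+\Delta$ is
$\bQ$-Cartier and $\Delta|_{Z^0}=C+\sum_i q_i^*(D|_{X^0})\geq0$. As $Z^0$ contains
all codimension one points of $h^{-1}(U)$, the divisor $\Delta$ is effective on
$h^{-1}(U)$.

Since $T_\eta$ is normal, $C$ has no horizontal component. Hence
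$(Z_\eta,\Delta_\eta)$ is a connected component of the product, over
${\mathbb C}(Y)$, of $m+1$ copies of the log canonical pair $(X_\eta,D_\eta)$. This
product is log canonical. Indeed, take a log resolution $\pi:X'\to X_\eta$ and
write $K_{X'}+D'=\pi^*(K_{X_\eta}+D_\eta)$. The $(m+1)$-st power of $X'$ resolves
the product, and its crepant boundary $\sum_i\pr_i^*D'$ has simple normal crossing
support and coefficients at most $1$.
\end{proof}

\begin{proof}[{\bf Proof of the Main Theorem}]
Let $m\geq1$ be such that $M=-mK_Y$ is Cartier, and take $h:(Z,\Delta)\to Y$ from
Lemma \ref{power}. By \eqref{adj},
$$h^*M-(K_Z+\Delta)=\sum_{i=0}^m q_i^*\big(-(K_X+D)\big),$$
which is nef. By Lemma \ref{key}, $-K_Y+\frac{n+1}{m}H$ is pseudo-effective.
Letting $m\to\infty$, we conclude that $-K_Y$ is pseudo-effective.
\end{proof}

The same two lemmas give the known twisted form of the theorem.

\begin{cor}[cf.\ \cite{De,EG}]
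Let $f:X\to Y$ be a surjective morphism of normal projective varieties, with $K_Y$
$\bQ$-Cartier. Let $D$ be an effective $\bQ$-divisor such that $K_X+D$ is
$\bQ$-Cartier and $(X,D)$ is log canonical over the generic point of $Y$. If $L$ is
a $\bQ$-Cartier $\bQ$-divisor on $Y$ and $-(K_X+D)-f^*L$ is nef, then $-K_Y-L$ is
pseudo-effective.
\end{cor}

\begin{proof}
The proof of Lemma \ref{power} used no nefness, and used log canonicity only over
$\eta$. Fix an integer $c$ such that $L+cH$ is nef. For sufficiently divisible
$m$, the divisor $M=-m(K_Y+L)+cH$ is Cartier, and
$$h^*M-(K_Z+\Delta)=\sum_{i=0}^m q_i^*\big(-(K_X+D)-f^*L\big)+h^*(L+cH)$$
is nef. Apply Lemma \ref{key}, divide by $m$ and let $m\to\infty$.
\end{proof}

\end{document}
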